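\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\makeatletter \@addtoreset{equation}{section} \makeatother

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\be}{{\bf e}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bm}{{\bf m}}
\newcommand{\bz}{{\bf z}}
\newcommand{\calA}{{\cal A}}
\newcommand{\calF}{{\cal F}}
\newcommand{\calH}{{\cal H}}
\newcommand{\calN}{{\cal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\par\medskip}

\begin{document}

\title{Analyticity of the normalization flow: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Treschev's normalization flow carries a Hamiltonian near a nonresonant elliptic equilibrium to its Birkhoff normal form. For analytic initial data the radius of analyticity at time $\delta$ is at least $A/(1+B\delta)$. For data with three harmonics it stays away from zero, and the flow converges. We derive both theorems from one differential inequality for finite sums of Taylor coefficients. No majorant equation has to be solved. The same inequality shows that the flow always converges in one degree of freedom.
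\end{abstract}

\section{Introduction}

Let $z,\overline z\in\mC^n$ be independent variables. We study the Hamiltonian system
$$
  \dot z = i\partial_{\overline z}(H_2+\widehat H), \quad
  \dot{\overline z} = -i\partial_z(H_2+\widehat H), \qquad
  H_2=\sum_{j=1}^n \omega_j z_j\overline z_j ,
$$
where the power series $\widehat H$ has no terms of degree less than 3. The vector $\omega\in\mR^n$ is nonresonant: $\langle\omega,q\rangle\ne0$ for all nonzero $q\in\mZ^n$. No reality condition is imposed on $\widehat H$.

Birkhoff \cite{Birk} showed that a formal canonical transformation turns $H_2+\widehat H$ into a series in the products $\kappa_j=z_j\overline z_j$. The transformation converges for analytically integrable systems \cite{Ito}. Generically it diverges \cite{Sie}, and so does the normal form \cite{Krik}.

Using continuous averaging \cite{TZ}, Treschev \cite{Tre23} replaced the usual sequence of coordinate changes by the initial value problem (IVP)
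\begin{equation}
\label{main}
  \partial_\delta H=-\{\xi H,H_2+H\}, \qquad H|_{\delta=0}=\widehat H .
\end{equation}
The linear operator $\xi$ is recalled in Section \ref{sec:eq}. In formal series the solution exists for all $\delta\ge0$ and tends to the normal form. For analytic $\widehat H$ the paper \cite{Tre23} has two principal results.
\begin{itemize}
\item[(A)] The solution is analytic in a polydisk of radius at least $A/(1+B\delta)$ \cite[Theorem 3]{Tre23}.
\item[(B)] Suppose $\widehat H$ contains only monomials $z^k\overline z^{\overline k}$ with $\overline k-k\in\{0,q,-q\}$. Then the solution is analytic in a fixed polydisk and converges there as $\delta\to+\infty$ \cite[Theorem 7]{Tre23}.
\end{itemize}

Both are proved there by means of a majorant principle. For (A) the majorant system is reduced to the Burgers equation, which is solved by characteristics. The later versions of (A), for resonant frequencies \cite{Tre25} and for vector fields \cite{Cher}, are proved in the same way. Statement (B) takes much more work. It rests on a global Cauchy--Kovalevskaya theorem for a system of two PDEs, obtained by an induction over unit time intervals with several interlocked sequences of constants \cite[Section 8]{Tre23}. We know of no other proof of (B).

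We obtain (A) and (B) together. We measure $H$ in a weighted $l^1$-norm on a polydisk whose radius decreases just fast enough to cancel the nonlinear terms. The norm then does not increase, and this gives (A). In the absence of small divisors, the linear part of (\ref{main}) bounds the time integral of the rate at which the radius is lost, and this gives (B).

The idea of defining the loss of analyticity by an ODE driven by the solution, and of controlling it by dissipation, comes from fluid mechanics. It is due to Chemin \cite{Chem}; see the model problem in Chemin, Gallagher and Paicu \cite[Section 2.2]{CGP}. What makes it work here is the estimate (\ref{b<}) for the Poisson bracket. Its second half involves exactly the quantity which (\ref{main}) dissipates.

Section \ref{sec:basic} fixes the notation. In Section \ref{sec:exist} we repeat the short formal argument of \cite{Tre23}, state the main estimate (Lemma \ref{lem:main}) and deduce (A) as Theorem \ref{theo:analytic}. In Section \ref{sec:conver} we deduce (B) as Theorem \ref{theo:three}. The main estimate is proved in Section \ref{sec:proof}. No result from the papers cited above is used.

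The argument also answers two questions from \cite[Section 9]{Tre23}. The flow converges for every analytic $\widehat H$ if $n=1$ (Remark \ref{rem:ex}), and the order $\delta^{-1}$ in (A) can be improved to $\delta^{-1/2}$ (Proposition \ref{prop:half}). The latter order was obtained in \cite{Tre25} under the Bruno condition, which we do not need.

\section{Basic construction}
\label{sec:basic}

We follow the notation of \cite{Tre23}. For integer vectors $|\cdot|$ is the $l^1$-norm. For $\bk=(k,\overline k)\in\mZ_+^{2n}$ and $q\in\mZ^n$ we write
$$
  \bz^\bk=z^k\overline z^{\overline k}, \quad
  \bk'=\overline k-k, \qquad
  \sigma_q=\operatorname{sign}\langle\omega,q\rangle, \quad
  \omega_q=|\langle\omega,q\rangle| .
$$
We call $\bk'$ the harmonic of the monomial $\bz^\bk$.

\subsection{Spaces and norms}

Let $\calF_\diamond$ be the space of formal series $F=\sum_{|\bk|\ge3}F_\bk\bz^\bk$, and let $F^q$ be the part of $F$ with harmonic $q$. Formal series in $\kappa=(\kappa_1,\ldots,\kappa_n)$ form the space $\calN$. In particular, $F^0\in\calN$.

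Let $D_\rho\subset\mC^{2n}$ be the open polydisk of radius $\rho$ centered at the origin. Bounded holomorphic functions on $D_\rho$ form the Banach space $\calA^\rho$ with the supremum norm $\|\cdot\|_\rho$. We set $\calA=\cup_{\rho>0}\calA^\rho$. On $\calF_\diamond$ we also use
$$
  |F|_\rho=\sum_\bk |\bk|\,|F_\bk|\,\rho^{|\bk|-2}.
$$
If $F\in\calA^\rho$ then $|F|_{\rho/2}<\infty$, because the Taylor series converges absolutely in $D_\rho$. Termwise comparison gives
\begin{equation}
\label{norms}
  \|F\|_\rho\le\rho^2|F|_\rho, \qquad
  \|\partial_{z_j}F\|_\rho,\ \|\partial_{\overline z_j}F\|_\rho\le\rho|F|_\rho, \qquad
  |F|_{\eps\rho}\le\eps|F|_\rho \quad (0<\eps\le1).
\end{equation}

\subsection{Equations for the coefficients}
\label{sec:eq}

The bracket and the operator in (\ref{main}) are
$$
  \{F,G\}=i\sum_{j=1}^n\big(\partial_{\overline z_j}F\,\partial_{z_j}G-\partial_{z_j}F\,\partial_{\overline z_j}G\big), \qquad
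  \xi F=-i\sum_\bk\sigma_{\bk'}F_\bk\bz^\bk .
$$
Let $\be_j$ be the multiindex for which $\bz^{\be_j}=\kappa_j$. Then
\begin{equation}
\label{b}
  \{\bz^\bl,\bz^\bm\}=i\sum_{j=1}^n b^j_{\bl\bm}\,\bz^{\bl+\bm-\be_j}, \qquad
  b^j_{\bl\bm}=\overline l_jm_j-l_j\overline m_j=\bl'_jm_j-l_j\bm'_j .
\end{equation}
Each of the two expressions for $b^j_{\bl\bm}$ yields a bound:
\begin{equation}
\label{b<}
  \sum_j|b^j_{\bl\bm}|\le|\bl|\,|\bm|, \qquad
  \sum_j|b^j_{\bl\bm}|\le|\bl'|\,|\bm|+|\bl|\,|\bm'| .
\end{equation}

Since $\{\bz^\bk,H_2\}=i\langle\omega,\bk'\rangle\bz^\bk$, the IVP (\ref{main}) reads
\begin{equation}
\label{coef}
  \partial_\delta H_\bk=-\omega_{\bk'}H_\bk-\sum_{\bl+\bm-\be_j=\bk}\sigma_{\bl'}\,b^j_{\bl\bm}H_\bl H_\bm, \qquad
  H_\bk(0)=\widehat H_\bk .
\end{equation}
The sum is over $j$, $\bl$ and $\bm$ with $|\bl|,|\bm|\ge3$. In each of its terms
\begin{equation}
\label{add}
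  |\bk|-2=(|\bl|-2)+(|\bm|-2), \qquad
  \bk'=\bl'+\bm', \qquad
  \omega_{\bk'}\le\omega_{\bl'}+\omega_{\bm'} .
\end{equation}
In particular, $|\bl|,|\bm|<|\bk|$.

\section{Existence of the flow}
\label{sec:exist}

\subsection{Formal aspect}

We put $\calH_\bk=e^{\omega_{\bk'}\delta}H_\bk$ and $\calH=\sum\calH_\bk\bz^\bk$. The next statement and its proof are those of \cite[Theorem 1]{Tre23}.

\begin{theo}
\label{theo:formal}
Let $\widehat H\in\calF_\diamond$. Then (\ref{coef}) has a unique solution $H(\delta)$, $\delta\ge0$. The difference $\calH_\bk-\widehat H_\bk$ is a polynomial in the $\widehat H_\bm$, $|\bm|<|\bk|$. Its coefficients are finite linear combinations of functions $\delta^se^{-\nu\delta}$, $s\in\mZ_+$, $\nu\ge0$, and terms with $\nu=0<s$ are absent if $\bk'=0$. Consequently $H(\delta)$ tends coefficientwise to an element of $\calN$.
\end{theo}

{\it Proof}. System (\ref{coef}) is equivalent to
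\begin{equation}
\label{int}
  \calH_\bk(\delta)=\widehat H_\bk-\sum_{\bl+\bm-\be_j=\bk}\sigma_{\bl'}\,b^j_{\bl\bm}
  \int_0^\delta\calH_\bl(t)\calH_\bm(t)\,e^{-(\omega_{\bl'}+\omega_{\bm'}-\omega_{\bk'})t}\,dt .
\end{equation}
This is a recursion in $|\bk|$. By (\ref{add}) the numbers $\omega_{\bl'}+\omega_{\bm'}-\omega_{\bk'}$ are nonnegative, and the span of the functions $\delta^se^{-\nu\delta}$ is closed under products and integration. If $\bk'=0$ and $\sigma_{\bl'}\ne0$, the number in question is $2\omega_{\bl'}>0$. The integral is then a constant plus terms with $\nu>0$. \qed

\subsection{Analytic aspect}

All the analysis in this paper is contained in the following lemma. We prove it in Section \ref{sec:proof}.

\begin{lem}
\label{lem:main}
Suppose $\widehat E=|\widehat H|_\rho<\infty$. Let $\theta\in[0,1]$ and $c\ge0$ be such that $(1-\theta)\,\omega_{\bk'}\ge c|\bk'|$ whenever $H_\bk\not\equiv0$. Then for all $\delta\ge0$
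$$
  \sum_\bk|\bk|\,|H_\bk(\delta)|\,e^{\theta\omega_{\bk'}\delta}R^{|\bk|-2}\le\widehat E, \qquad
  R=\rho\exp\big(-6\widehat E\min\{\delta,1/c\}\big).
$$
Here $1/c=+\infty$ if $c=0$.
\end{lem}

\begin{theo}
\label{theo:analytic}
Let $\widehat H\in\calA^\rho\cap\calF_\diamond$, and let $a>|\widehat H|_{\rho/2}$. Then for all $\delta\ge0$ both $H(\delta)$ and $\calH(\delta)$ belong to $\calA^{g(\delta)}\cap\calF_\diamond$, where
$$
  g(\delta)=\frac{A}{1+B\delta}, \qquad A=\frac\rho{2e}, \quad B=6a .
$$
Their norms in $\calA^{g(\delta)}$ do not exceed $aA^2(1+B\delta)^{-3}$.
\end{theo}

{\it Proof}. Fix $\delta$. Apply Lemma \ref{lem:main} with $\theta=1$, $c=0$ and the initial radius $e\,g(\delta)=\rho/(2+2B\delta)$. By (\ref{norms}) we have $\widehat E\le a/(1+B\delta)$. Hence $6\widehat E\delta\le1$ and $R\ge g(\delta)$. Therefore
$$
  |H(\delta)|_{g(\delta)}\le|\calH(\delta)|_{g(\delta)}\le a/(1+B\delta),
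$$
and the first inequality in (\ref{norms}) finishes the proof. \qed

Neither the lemma nor Theorem \ref{theo:analytic} uses nonresonance. So, up to the values of the constants, we also recover \cite[Theorem 2]{Tre25}. For nonresonant $\omega$ the radius for $H$ can be improved.

\begin{prop}
\label{prop:half}
Let $\widehat H\in\calA\cap\calF_\diamond$. There is $A_1>0$ such that for all $\delta\ge0$ we have $H(\delta)\in\calA^{g_1(\delta)}$, where $g_1(\delta)=A_1(1+\delta)^{-1/2}$.
\end{prop}

This proposition is not used below. Its proof is in Section \ref{sec:half}.

\section{Converging normalization}
\label{sec:conver}

\subsection{Harmonics without small divisors}

The coordinate changes behind (\ref{main}) are the shifts $\bz\mapsto\bz_\delta$ along solutions of
\begin{equation}
\label{shift}
  dz/d\delta=i\partial_{\overline z}\,\xi H, \qquad
  d\overline z/d\delta=-i\partial_z\,\xi H .
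\end{equation}

\begin{theo}
\label{theo:conv}
Let $S\subset\mZ^n$ be closed under addition, and let $\omega_q\ge2c|q|$ for all $q\in S$, where $c>0$. Suppose all harmonics of $\widehat H\in\calA\cap\calF_\diamond$ lie in $S$. Then there is $r>0$ with the following properties.

{\rm(1)} For all $\delta\ge0$ we have $|H|_r\le c/6$ and $|H-H^0|_r\le(c/6)e^{-c\delta}$.

{\rm(2)} As $\delta\to+\infty$, both $H^0$ and $H$ converge in $\calA^r$ to some $N\in\calN\cap\calA^r$.

{\rm(3)} The shifts $\bz\mapsto\bz_\delta$ converge uniformly on $D_{r/2}$ to an analytic canonical map $\Phi$, and $(H_2+N)\circ\Phi=H_2+\widehat H$.
\end{theo}

{\it Proof}. (1) By (\ref{add}), (\ref{int}) and induction in $|\bk|$, all harmonics of $H(\delta)$ lie in $S$. So Lemma \ref{lem:main} applies with $\theta=1/2$. Using (\ref{norms}), choose $\rho$ so small that $\widehat E\le c/6$. Then $R\ge r:=\rho/e$ for all $\delta$. It remains to note that $\omega_q/2\ge c$ for nonzero $q\in S$.

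(2) If $\bk'=0$, the nonzero terms in (\ref{coef}) have $\bl'=-\bm'\ne0$. By (\ref{b<})
$$
  \sum_{\bk'=0}|\partial_\delta H_\bk|\,r^{|\bk|}\le r^2|H-H^0|_r^2 .
$$
The right-hand side is integrable on $[0,+\infty)$. Hence $H^0$ converges in $\calA^r$. By (1), $H$ has the same limit.

(3) In the same way $\sum_\bk|\partial_\delta H_\bk|\,r^{|\bk|}\le r^2\big(\max_j|\omega_j|\,|H|_r+|H|_r^2\big)$, which is bounded in $\delta$. So the series for $H$, $\xi H$ and $\partial_\delta H$ converge uniformly in $(\bz,\delta)$ on smaller polydisks, and (\ref{main}) holds pointwise in $D_r$.

By (\ref{norms}) and (1), each component of the vector field (\ref{shift}) is at most $(rc/6)e^{-c\delta}$ in modulus on $D_r$. The integral of this bound over $[0,+\infty)$ is $r/6$. Thus solutions starting in $D_{r/2}$ stay in $D_{2r/3}$ and converge uniformly. A uniform limit $\Phi$ of holomorphic canonical maps is holomorphic and canonical. Finally,
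$$
  \frac d{d\delta}\big(H_2(\bz_\delta)+H(\bz_\delta,\delta)\big)=\partial_\delta H+\{\xi H,H_2+H\}=0,
$$
and we let $\delta\to+\infty$. \qed

\begin{rem}
\label{rem:ex}
{\rm The hypothesis on $S$ holds for $S=\mZ q$, $q\ne0$, with $2c=\omega_q/|q|$. For $n=1$ this covers every analytic $\widehat H$. It also holds for the cone $S=\{q:\langle\omega,q\rangle\ge2c|q|\}$, which is the case of \cite[Proposition 6.2]{Tre23}.}
\end{rem}

\subsection{Three harmonics}

Fix $q\in\mZ^n$ with $\sigma_q>0$. Let $\bz^{\bk_{\pm q}}$ be the monomials of degree $|q|$ with harmonics $\pm q$. Every monomial with harmonic $\pm q$ is $\bz^{\bk_{\pm q}}$ times a monomial in $\kappa$. We have $\bz^{\bk_q}\bz^{\bk_{-q}}=\kappa^{[q]}$, where $[q]=(|q_1|,\ldots,|q_n|)$. Put $\langle q,\partial\rangle=\sum_jq_j\partial_{\kappa_j}$. Statement (B) is formulated in \cite{Tre23} for the system
\begin{equation}
\label{three}
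  \partial_\delta N^{\pm q}=-N^{\pm q}\langle q,\partial\rangle N^0, \qquad
  \partial_\delta N^0=-2e^{-2\omega_q\delta}\langle q,\partial\rangle\big(\kappa^{[q]}N^{-q}N^q\big).
\end{equation}

\begin{theo}
\label{theo:three}
Let $\widehat N^{\pm q},\widehat N^0\in\calN\cap\calA$ be such that $\bz^{\bk_{\pm q}}\widehat N^{\pm q}$ and $\widehat N^0$ belong to $\calF_\diamond$. Then for some $r>0$ system (\ref{three}) with these initial data has a solution $N^{\pm q},N^0\in\calN\cap\calA^r$ for all $\delta\ge0$. As $\delta\to+\infty$, in the norm $\|\cdot\|_r$ the functions $e^{-\omega_q\delta}N^{\pm q}$ tend to zero and $N^0$ tends to an element of $\calN\cap\calA^r$.
\end{theo}

{\it Proof}. Let $F=F^{-q}+F^0+F^q$, so that $\xi F=i(F^{-q}-F^q)$. The second expression for $b^j_{\bl\bm}$ in (\ref{b}) gives
$$
  \{F^{\pm q},F^0\}=\pm iF^{\pm q}\langle q,\partial\rangle F^0, \qquad
  \{F^{-q},F^q\}=-i\langle q,\partial\rangle(F^{-q}F^q).
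$$
Therefore
\begin{equation}
\label{rhs}
  -\{\xi F,F\}=-(F^{-q}+F^q)\langle q,\partial\rangle F^0-2\langle q,\partial\rangle(F^{-q}F^q),
\end{equation}
and no new harmonics appear.

Take $\widehat H=\bz^{\bk_{-q}}\widehat N^{-q}+\widehat N^0+\bz^{\bk_q}\widehat N^q$. By (\ref{rhs}) and induction in the degree, $H=H^{-q}+H^0+H^q$ for all $\delta$. Define $N^0,N^{\pm q}\in\calN$ by
$$
  H^0=N^0, \qquad H^{\pm q}=e^{-\omega_q\delta}\,\bz^{\bk_{\pm q}}N^{\pm q}.
$$
By (\ref{rhs}), in these unknowns (\ref{main}) becomes (\ref{three}). Now apply Theorem \ref{theo:conv} with $S=\mZ q$. Its item (2) is the claim about $N^0$. By item (1)
$$
  \|e^{-\omega_q\delta}N^{\pm q}\|_r\le\sum_{\bk'=\pm q}|H_\bk|\,r^{|\bk|-|q|}\le r^{2-|q|}\,|H-H^0|_r ,
$$
which is finite for each $\delta$ and tends to zero. \qed

\section{Technical part}

\subsection{Proof of Lemma \ref{lem:main}}
\label{sec:proof}

Fix $K\ge3$ and keep only the indices with $3\le|\bk|\le K$. By (\ref{add}) the corresponding equations (\ref{coef}) form a closed system. Consider the following functions of $r$ and $\delta$:
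$$
  x_\bk=|\bk|\,|H_\bk(\delta)|\,e^{\theta\omega_{\bk'}\delta}\,r^{|\bk|-2},
$$
$$
  E=\sum x_\bk, \qquad P=\sum|\bk|\,x_\bk, \qquad Q=\sum|\bk'|\,x_\bk, \qquad \mu=\min\{E,Q\}.
$$
Define the radius $r(\delta)$ by the scalar equation
\begin{equation}
\label{r}
  dr/d\delta=-6\mu r, \qquad r(0)=\rho .
\end{equation}
Its right-hand side is continuous, is locally Lipschitz in $r$, vanishes at $r=0$ and is nonpositive for $r>0$. So the solution exists for all $\delta\ge0$, and $0<r\le\rho$.

From now on $r=r(\delta)$. The $x_\bk$ are then locally Lipschitz functions of $\delta$, and inequalities for derivatives are meant almost everywhere. By (\ref{coef})
$$
  \frac{d|H_\bk|}{d\delta}\le-\omega_{\bk'}|H_\bk|+\sum_{\bl+\bm-\be_j=\bk}|b^j_{\bl\bm}|\,|H_\bl|\,|H_\bm| .
$$
Together with (\ref{add}) and (\ref{r}) this gives
\begin{equation}
\label{x}
  \frac{dx_\bk}{d\delta}\le-c|\bk'|\,x_\bk-6\mu(|\bk|-2)\,x_\bk
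  +\sum_{\bl+\bm-\be_j=\bk}\frac{|\bl|+|\bm|}{|\bl|\,|\bm|}\,|b^j_{\bl\bm}|\,x_\bl x_\bm .
\end{equation}
We sum over $\bk$. The first terms add up to $-cQ$. The second terms add up to at most $-2\mu P$, because $3(|\bk|-2)\ge|\bk|$. For the third terms we use either of the bounds (\ref{b<}), the second one together with $|\bl|+|\bm|\le|\bl|\,|\bm|$. Their total is at most each of the two sums
$$
  \sum_{\bl,\bm}(|\bl|+|\bm|)\,x_\bl x_\bm=2EP, \qquad
  \sum_{\bl,\bm}(|\bl'|\,|\bm|+|\bl|\,|\bm'|)\,x_\bl x_\bm=2QP,
$$
that is, at most $2\mu P$. So the second terms absorb the third ones, and
$$
  dE/d\delta\le-cQ .
$$
Since $0\le E$ and $E(0)\le\widehat E$, we get $E\le\widehat E$ and $c\int_0^\delta Q\,dt\le\widehat E$. Hence
$$
  \ln\frac\rho{r(\delta)}=6\int_0^\delta\min\{E,Q\}\,dt\le6\widehat E\min\{\delta,1/c\},
$$
which means $r(\delta)\ge R$. The inequality $E\le\widehat E$ remains true when $r(\delta)$ is replaced by the smaller number $R$. As $R$ does not depend on $K$, we may let $K\to\infty$. \qed

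\subsection{Proof of Proposition \ref{prop:half}}
\label{sec:half}

Choose $\rho_0$ with $a=|\widehat H|_{\rho_0}<\infty$. Fix $T\ge0$ and put $\eps=(1+T)^{-1/2}$. We run the proof above with $\theta=c=0$ and $\rho=\eps\rho_0$, so that $\mu\le E\le\widehat E\le a\eps$.

Let $E_3$ be the part of $E$ with $|\bk|=3$. For such $\bk$ we have $\bk'\ne0$ and $H_\bk=e^{-\omega_{\bk'}\delta}\widehat H_\bk$. Hence $E_3\le a\eps e^{-\nu\delta}$, where $\nu=\min_{|\bk|=3}\omega_{\bk'}>0$. Summing (\ref{x}) over $|\bk|\ge4$ only, we find
$$
  d(E-E_3)/d\delta\le-2\mu(P-3E_3)+2\mu P=6\mu E_3\le6a^2\eps^2e^{-\nu\delta}.
$$
At $\delta=0$ we have $E-E_3\le a\eps^2$. Therefore
$$
  E\le a\eps e^{-\nu\delta}+(a+6a^2/\nu)\,\eps^2, \qquad
  \int_0^T\mu\,dt\le C:=a+(a+6a^2)/\nu .
$$
Thus $r(T)\ge e^{-6C}\rho_0\,\eps$ for every $K$. Letting $K\to\infty$, we obtain $|H(T)|_{g_1(T)}\le a$ with $A_1=e^{-6C}\rho_0$. \qed

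\end{document}
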